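\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
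\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Structure of invariant subalgebras in free products]{Structure of invariant subalgebras in arbitrary \\ free products and in $q$-Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the position of any von Neumann subalgebra of an arbitrary free product that is globally invariant under the modular group, or more generally under a free product action of any group. It splits into a piece contained in the almost periodic part, pieces conjugate into the free components by almost periodic partial isometries, and a nonamenable piece without nontrivial central sequences. No conditional expectation onto the subalgebra is needed. We also show that in a $q$-Araki--Woods factor, $-1<q<1$, every amenable subalgebra meets every modular orbit in a relatively compact set.
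\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}

Shlyakhtenko's {\em free Araki--Woods factor} $\Gamma(H_\R,U)''$ \cite{Sh96} is built from an orthogonal representation $U:\R\curvearrowright H_\R$ and carries a distinguished faithful normal state. It is the free product of the two algebras associated with the almost periodic part and the weakly mixing part of $U$. Extending \cite[Theorem C]{HR14}, Boutonnet and Houdayer \cite{BH16a} proved that the first of these two algebras contains every amenable subalgebra that is globally invariant under the modular group. Together with \cite[Theorem A]{HR14}, this splits any modular invariant subalgebra into an amenable almost periodic summand and a summand whose relative commutant in the ultrapower is atomic. We prove a decomposition of this kind in {\em every} free product and for {\em every} group acting on the components.

Let $(M_i,\varphi_i)_{i\in I}$ be any nonempty family of von Neumann algebras with faithful normal states, and put $(M,\varphi)=\ast_{i\in I}(M_i,\varphi_i)$. Let $G$ be any group acting on each $M_i$ by $\varphi_i$-preserving automorphisms, and let $\alpha:G\curvearrowright M$ be the free product action. The elements of $M$ whose orbit is relatively compact for $\|\cdot\|_\varphi$ form a von Neumann subalgebra $N$, the {\em almost periodic part}. It is the free product of the almost periodic parts $N_i\subset M_i$. The basic example is the modular group $\alpha=\sigma^\varphi$. One may also restrict $\sigma^\varphi$ to $t\Z$ for any $t\neq0$, which does not change $N$.

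\begin{mainthm}
Let $Q\subset M$ be any unital von Neumann subalgebra that is globally invariant under $\alpha$. There is a unique partition of unity $1=z_{\ap}+\sum_{i\in I}z_i+z_\infty$ by projections in $Q'\cap N$ with the following properties.
\begin{enumerate}
\item[\rm (i)] $z_{\ap}$ is the largest projection in $M$ such that $Qz_{\ap}\subset N$.
\item[\rm (ii)] For every $i\in I$, there are partial isometries $(v_{i,k})_k$ in $N$ such that
\[z_i=\sum_k v_{i,k}v_{i,k}^*\quad\text{and}\quad v_{i,k}^*\,Q\,v_{i,l}\subset M_i\ \text{ for all }k,l.\]
\item[\rm (iii)] For every nonzero projection $p\leq z_\infty$ in $Q'\cap M$, the algebra $Qp$ is not amenable, and not even amenable relative to any of the $M_i$.
\end{enumerate}
These projections are fixed by $G$, with $z_{\ap}\in\cZ(Q)$ and $z_\infty\in\cZ(Q'\cap M)$. For every nonprincipal ultrafilter $\omega$ on $\N$, we have
\[(Q'\cap M^\omega)z_\infty=(Q'\cap M)z_\infty.\]
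If $Q\subset M$ is with expectation, this last algebra is atomic and contained in $N$. If $G$ is abelian, the $v_{i,k}$ can be chosen to be eigenoperators of $\alpha$.
\end{mainthm}

Property (ii) says that the row $(v_{i,k})_k$ conjugates $Qz_i$ into $M_i\ovt\B(\ell^2)$. Such pieces cannot be avoided, since the $M_i$ are invariant and may be amenable. When $Q$ is amenable, we have $z_\infty=0$, so $Q$ is entirely accounted for by $N$ and the components. When the actions on the $M_i$ are weakly mixing, we have $N=\C1$, so an invariant subalgebra with expectation either lies in some $M_i$ or satisfies $Q'\cap M^\omega=\C1$. Nothing can be said about $Qz_{\ap}$ in this generality, as the trivial action shows.

The absorption theorems for free products in \cite{HU15,Oz15,BH16b} assume that $Q$ has a diffuse intersection with a component, and we make no such assumption. Ueda \cite{Ue16} studied amenable subfactors in the presence of weakly mixing free product actions, by means of invariant central sequences. Relative commutants in $M^\omega$ of two particular kinds of modular invariant subalgebras, the centralizer and free products of subalgebras of the components, were recently computed in \cite{GGKLN26}.

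In the setting of \cite{BH16a}, our method gives a result that requires no invariance at all. It applies to all of Hiai's $q$-deformations \cite{Hi03}, the free Araki--Woods factors being the case $q=0$.

\begin{thm}\label{thm-AW}
Let $-1<q<1$ and let $U:\R\curvearrowright H_\R$ be any strongly continuous orthogonal representation. Let $M=\Gamma_q(H_\R,U)''$, with vacuum state $\varphi$, and let $N=\Gamma_q(H_\R^{\ap},U^{\ap})''$. Let $Q\subset M$ be any unital von Neumann subalgebra.
\begin{enumerate}
\item[\rm (i)] Assume that $Q$ is amenable, or merely amenable relative to $N$. Then for every $x\in M$, the set $Q\cap\{\sigma_t^\varphi(x):t\in\R\}$ is relatively compact for $\|\cdot\|_\varphi$. In particular, if $\sigma^\varphi_t(Q)\subset Q$ for a single $t\neq0$, then $Q\subset N$.
\item[\rm (ii)] Assume that $\sigma_t^\varphi(Q)=Q$ for some $t\neq0$, and let $z_{\ap}\in\cZ(Q)$ be the largest projection such that $Qz_{\ap}\subset N$. For a projection $p\in Q'\cap M$, the algebra $Qp$ is amenable relative to $N$ if and only if $p\leq z_{\ap}$. If $q=0$, then $(Q'\cap M^\omega)z_{\ap}^\perp=(Q'\cap M)z_{\ap}^\perp$.
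\item[\rm (iii)] Assume that $q=0$ and that $Q$ is globally invariant under $\sigma^\varphi$. Then $(Q'\cap M)z_{\ap}^\perp$ is atomic and $Qz_{\ap}^\perp$ is a direct sum of factors of type ${\rm III_1}$.
\end{enumerate}
\end{thm}

Even for $q=0$, this strengthens the inclusion $Q\subset N$ of \cite{BH16a}: one modular automorphism replaces the whole group, relative amenability replaces amenability, and $Q$ need not be with expectation. For $q\neq0$, we do not prove the assertions about $M^\omega$ and about the type. The atomicity in (iii) does hold for all $q$, by (ii) and Isono's recent solidity theorem \cite[Theorem 7.1]{Is26}.

The proof of the main theorem has two steps. Theorem \ref{thm-AOP} says that reduced words in which {\em two} letters tend weakly to zero are asymptotically orthogonal to the whole unit ball of any amenable subalgebra. It follows that the elements of an amenable invariant subalgebra only involve words with at most one weakly mixing letter. Theorem \ref{thm-degree} then describes all the invariant subalgebras with this property. Unlike \cite{BH16a}, the first step does not use invariant central sequences. It uses nonnormal states, an idea taken from \cite{BC14,Oz15,BH16b}, together with a row estimate for creation operators. Such estimates also underlie the unique ergodicity results of \cite{AD06,DF08,FM09}. Central sequences are handled by a small-at-infinity algebra, in the spirit of \cite{Oz03,DKP22}.

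%%%%%%%%%%
\section{Preliminaries}

Throughout, $M$ is a von Neumann algebra with a faithful normal state $\varphi$. Subalgebras are unital unless they are explicitly cut down by a projection. {\em Amenable} means injective, and {\em with expectation} means being the range of a faithful normal conditional expectation. Inner products are linear in the first variable.

We write $\cH=\rL^2(M)$ for the standard Hilbert space, $\Omega$ for the vector representing $\varphi$, and $J,\Delta$ for the modular objects. We put $\|x\|_\varphi=\|x\Omega\|$ and $\xi x=Jx^*J\xi$ for $x\in M$ and $\xi\in\cH$. Every $\xi\in\cH$ has a unique polar decomposition $\xi=v|\xi|$, where $|\xi|\in\rL^2(M)_+$ and $v\in M$ is a partial isometry such that $v^*v$ is the support of $|\xi|$. If $B\subset M$ is the range of a $\varphi$-preserving conditional expectation $\rE_B$, then $\rL^2(B)=\overline{B\Omega}$ is invariant under $J$ and $\Delta^{{\rm i}t}$, and $\rL^2(B)_+\subset\rL^2(M)_+$. In that case, $x\in M$ belongs to $B$ if and only if $x\Omega\in\rL^2(B)$, and we write $M\ominus B=\ker\rE_B$. See \cite[Chapter IX]{Ta03} for these facts.

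%%%%%
\subsection*{The almost periodic part}

Let $\alpha:G\curvearrowright M$ be any $\varphi$-preserving action of any group. The unitaries $\kappa_g:x\Omega\mapsto\alpha_g(x)\Omega$ commute with $J$ and preserve $\rL^2(M)_+$. Let $e$ be the projection onto the closed span of the finite dimensional $\kappa$-invariant subspaces, and put $N=\{x\in M:x\Omega\in e\cH\}$. We recall the classical Jacobs--de Leeuw--Glicksberg splitting.

\begin{lem}\label{lem-net}
The set $N$ is a von Neumann subalgebra with a $\varphi$-preserving conditional expectation $\rE_N$, and $\rL^2(N)=e\cH$. There is a net $(g_\lambda)$ in $G$ such that $\kappa_{g_\lambda}\to e$ weakly and $\alpha_{g_\lambda}(x)\to\rE_N(x)$ $\sigma$-weakly for all $x\in M$.
\end{lem}

\begin{proof}
A unitary representation without nonzero finite dimensional subrepresentations has $0$ in the weak closure of its range (see e.g.\ \cite{BR88}). On $e\cH$, the strong closure of $\kappa(G)$ is a compact group. So the weak closure of $\kappa(G)$ contains $u\oplus0$ for some unitary $u$ on $e\cH$. Since this closure is stable under products and adjoints, it contains $e$. Choose $(g_\lambda)$ with $\kappa_{g_\lambda}\to e$.

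Then $\alpha_{g_\lambda}$ converges pointwise $\sigma$-weakly to a $\varphi$-preserving unital completely positive map $\rE_N$ satisfying $\rE_N(x)\Omega=ex\Omega$. This map is a normal idempotent with range $N$. For $x\in N$, the element $\rE_N(x^*x)-x^*x$ is positive and is annihilated by $\varphi$, so it is zero. Hence $N$ is a von Neumann algebra.
\end{proof}

It follows that $x\in N$ if and only if the orbit of $x\Omega$ is relatively compact. Indeed, compactness forces $\kappa_{g_\lambda}x\Omega\to ex\Omega$ in norm, so that $\|ex\Omega\|=\|x\Omega\|$, and the converse is clear. For $\alpha=\sigma^\varphi$ and $G=\R$ or $G=t\Z$ with $t\neq0$, the space $e\cH$ is the closed span of the eigenvectors of $\Delta$. This is because each eigenspace of $\Delta^{{\rm i}t}$ is the spectral subspace of $\Delta$ for a countable set.

Let $Q\subset M$ be a globally invariant von Neumann subalgebra. By Lemma \ref{lem-net}, $\rE_N(Q)\subset Q$. Thus $Q=Q^{\ap}+Q^{\wm}$, where $Q^{\ap}=Q\cap N$ and $Q^{\wm}=Q\cap(M\ominus N)$. The space $Q^{\wm}$ is a selfadjoint $Q^{\ap}$-bimodule. So the $\sigma$-weakly closed span of $\{\rE_N(y^*x):x,y\in Q^{\wm}\}$ is an ideal of $Q^{\ap}$. We denote its unit by $s(Q)$. This is a $G$-fixed projection in $\cZ(Q^{\ap})$.

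\begin{lem}\label{lem-s}
For $a\in N$, we have $Q^{\wm}a=0$ if and only if $s(Q)a=0$. The projection $z_{\ap}=1-s(Q)$ is central in $Q$, and it is the largest projection $p\in M$ such that $Qp\subset N$.
\end{lem}

\begin{proof}
Since $\rE_N$ is faithful, $Q^{\wm}a=0$ if and only if $\rE_N(y^*x)a=0$ for all $x,y\in Q^{\wm}$. This proves the first assertion. In particular $Q^{\wm}z_{\ap}=0=z_{\ap}Q^{\wm}$, so $z_{\ap}\in\cZ(Q)$. Finally, $Qp\subset N$ holds if and only if $p\in N$ and $Q^{\wm}p=0$.
\end{proof}

%%%%%
\subsection*{Relative amenability}

Let $Q\subset M$ be any von Neumann subalgebra and let $M\subset\cD\subset\B(\cH)$ be any C$^*$-algebra. We call $h\in(Q'\cap M)_+$ {\em admissible} for $\cD$ if there is a completely positive map
\[\Theta:\cD\to(JQJ)'\quad\text{such that}\quad\Theta(x)=x\,JhJ\ \text{ for all }x\in M.\]

\begin{lem}\label{lem-z}
There is a projection $z(Q,\cD)\in\cZ(Q'\cap M)$ such that the admissible elements are exactly those of $(Q'\cap M)_+\,z(Q,\cD)$. If $\cD\subset\widetilde\cD$, then $z(Q,\widetilde\cD)\leq z(Q,\cD)$. If $Q$ and $\cD$ are globally invariant under all the $\Ad(\kappa_g)$, then $z(Q,\cD)$ is fixed by $G$.
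\end{lem}

\begin{proof}
The set of admissible elements is stable under sums. It is stable under $h\mapsto bhb^*$ for $b\in Q'\cap M$, as one sees by replacing $\Theta$ with $JbJ\,\Theta(\cdot)\,Jb^*J$. Since $\|\Theta\|=\|h\|$, it is also stable under bounded $\sigma$-weak limits, by compactness. So the support of an admissible element is admissible, and the supremum of all these supports is admissible. This supremum is invariant under conjugation by the unitaries of $Q'\cap M$, and it is the required projection. The last two assertions follow by restricting $\Theta$ and by replacing $\Theta$ with $\Ad(\kappa_g)\circ\Theta\circ\Ad(\kappa_g^*)$.
\end{proof}

\begin{df}\label{df-rel}
Let $B\subset M$ be a von Neumann subalgebra, put $\langle M,B\rangle=(JBJ)'$, and let $p\in Q'\cap M$ be a projection. We say that $Qp$ is {\em amenable relative to} $B$ if $p\leq z(Q,\langle M,B\rangle)$.
\end{df}

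If $Qp$ is amenable, then it is amenable relative to every $B$. Indeed, the commutant of $JQJ$ on $\cH p$ is then injective. We obtain $\Theta$ by compressing to $\cH p$ and applying a conditional expectation onto this commutant.

When $Qp\subset pMp$ is with expectation, Definition \ref{df-rel} agrees with the usual definition \cite{OP07,BH16b}, which asks for a conditional expectation $\Phi:p\langle M,B\rangle p\to Qp$ that is faithful and normal on $pMp$. Given $\Theta$, we obtain $\Phi$ by compressing to $\rL^2(Qp)\subset p\cH p$. Given $\Phi$, the Stinespring bimodule $\langle M,B\rangle p\otimes_\Phi\rL^2(Qp)$ contains the $M$-$Q$-bimodule $Mp\otimes_\Phi\rL^2(Qp)\cong\cH p$, and we obtain $\Theta$ by compressing the left action of $\langle M,B\rangle$ to it.

We also note the following implication, for a projection $p\in Q'\cap M$ and partial isometries $v_k\in M$:
\begin{equation}\label{eq-conj}
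p=\sum_kv_kv_k^*\ \text{ and }\ v_k^*Qv_l\subset B\text{ for all }k,l\quad\Longrightarrow\quad p\leq z(Q,\langle M,B\rangle).
\end{equation}
To see this, let $V$ be the row $(Jv_kJ)_k$ and put $\Theta(T)=V(T\otimes1)V^*$. For $y\in Q$, the operator $JyJ$ commutes with $VV^*=JpJ$, and $V^*JyJV$ commutes with $T\otimes1$ for all $T\in\langle M,B\rangle$. So $\Theta(T)$ commutes with $JyJ$.

%%%%%
\subsection*{Ultrapowers}

We write $M^\omega$ for the Ocneanu ultrapower \cite{Oc85,AH12} and $\rE_\omega:M^\omega\to M$ for the faithful normal conditional expectation sending $(x_n)^\omega$ to the $\sigma$-weak limit of $(x_n)$ along $\omega$. Given a $\sigma$-weakly dense $\ast$-subalgebra $\cA\subset M$, put
\[\cS(\cA)=\{T\in\B(\cH):[T,JaJ]\text{ is compact for all }a\in\cA\}.\]
This is a C$^*$-algebra containing $M$.

\begin{lem}\label{lem-omega}
Let $Q\subset M$ be any von Neumann subalgebra and put $z=z(Q,\cS(\cA))$. Then $(Q'\cap M^\omega)z^\perp=(Q'\cap M)z^\perp$. If $Q\subset M$ is with expectation, this algebra is atomic.
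\end{lem}

\begin{proof}
Since $\rE_\omega(Q'\cap M^\omega)\subset Q'\cap M$, the equality amounts to $Xz^\perp=0$ for every $X=(x_n)^\omega\in Q'\cap M^\omega$ with $\rE_\omega(X)=0$. Define a completely positive map on $\B(\cH)$ by the weak limit $\Psi(S)=\lim_{n\to\omega}x_n^*Sx_n$. It vanishes on compact operators because $x_n\to0$ weakly. It is $Q$-bimodular because $[x_n,y]\to0$ $\ast$-strongly for $y\in Q$. Its restriction to $M$ is the normal map $\rE_\omega(X^*\cdot X)$.

Fix $S\in J\cS(\cA)J$. By the Cauchy--Schwarz inequality and the normality of $\Psi|_M$, the map $y\mapsto\Psi([S,y])$ is continuous on bounded subsets of $M$, from the $\ast$-strong to the weak topology. It vanishes on $\cA$, hence on $M$ by Kaplansky's density theorem. For $y\in Q$, we get $[\Psi(S),y]=\Psi([S,y])=0$. So the map $\Theta(T)=J\Psi(JTJ)J$ shows that $h=\rE_\omega(X^*X)$ is admissible for $\cS(\cA)$. Therefore $hz^\perp=0$, and $Xz^\perp=0$.

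If $Q$ is with expectation, then so is $R=Q'\cap M$. Suppose that $Rp$ is diffuse for some nonzero projection $p\leq z^\perp$ in $\cZ(R)$. A diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer (see the proof of \cite[Theorem 3.4]{Ue10}). So there are a faithful normal state $\psi$ on $M$ and a unitary $u$ of $Rp$ in the centralizer $M^\psi$ such that $u^n\to0$ $\sigma$-weakly. Then $(u^n)^\omega$ belongs to $(Q'\cap M^\omega)z^\perp$ but not to $M$, a contradiction.
\end{proof}

%%%%%
\subsection*{Free products}

Let $(M,\varphi)=\ast_{i\in I}(M_i,\varphi_i)$ and $\alpha$ be as in the main theorem. We refer to \cite{VDN92,Ue10} for background. Put $M_i^\circ=\ker\varphi_i$ and $H_i^\circ=\rL^2(M_i)\ominus\C\Omega$. Then
\[\cH=\C\Omega\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq\cdots\neq i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ,\]
where consecutive indices are distinct. The operators $\Delta^{{\rm i}t}$ and $\kappa_g$ act letter by letter, while $J$ acts letter by letter and reverses the order. We treat $\Omega$ as the empty tensor. If $\theta$ is $\Omega$ or a tensor that does not end in $H_i^\circ$, then
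\begin{equation}\label{eq-action}
(\theta\otimes\eta)\,b=\theta\otimes\eta b\quad\text{for all }\eta\in\rL^2(M_i),\ b\in M_i.
\end{equation}
The left action of $M_i$ is described symmetrically.

Write $H_i^\circ=H_i^{\ap}\oplus H_i^{\wm}$, where $H_i^{\ap}=\rL^2(N_i)\ominus\C\Omega$ and $H_i^{\wm}=\rL^2(M_i)\ominus\rL^2(N_i)$. By a {\em word} we mean $\Omega$ or an elementary tensor in $\cH$ each of whose letters lies in some $H_i^{\ap}$ or in some $H_i^{\wm}$. Letters of the second kind are called {\em weakly mixing}, and their number is the {\em degree} of the word. Let $\cH^{(d)}$ be the closed span of the words of degree $d$, so that $\cH=\bigoplus_{d\geq0}\cH^{(d)}$.

On $H_i^\circ$, the net $\kappa_{g_\lambda}$ of Lemma \ref{lem-net} converges weakly to the projection onto $H_i^{\ap}$. Taking tensor products gives $\rL^2(N)=\cH^{(0)}$, that is, $N=\bigvee_iN_i$. Each $\cH^{(d)}$ is invariant under $J$, and by \eqref{eq-action} it is an $N$-$N$-subbimodule of $\cH$.

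%%%%%%%%%%
\section{Uniform asymptotic orthogonality in free products}

We begin with two lemmas that hold for any $(M,\varphi)$. We call a bounded net $(c_\lambda)$ in $\B(\cH)$ {\em negligible} if $\psi(c_\lambda c_\lambda^*)\to0$ for every positive linear functional $\psi$ on $\B(\cH)$, normal or not. In that case, $(dc_\lambda)$ is negligible for every $d\in\B(\cH)$.

\begin{lem}\label{lem-row}
Let $\cK$ be a Hilbert space and let $L:\cK\to\B(\cH)$ be a linear map. Assume that there is $C>0$ such that $\|\sum_kL(\varepsilon_k)L(\varepsilon_k)^*\|\leq C$ for all finite orthonormal families $(\varepsilon_k)$. Then $(L(\zeta_\lambda))$ is negligible for every bounded weakly null net $(\zeta_\lambda)$ in $\cK$.
\end{lem}

\begin{proof}
Given $\psi$, there is a positive operator $D$ on $\cK$ with $\langle D\zeta,\zeta'\rangle=\psi(L(\zeta)L(\zeta')^*)$. Its trace is at most $C\|\psi\|$. So $D$ is compact, and $\langle D\zeta_\lambda,\zeta_\lambda\rangle\to0$.
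\end{proof}

\begin{lem}\label{lem-vanish}
Let $Q\subset M$ be any von Neumann subalgebra, let $M\subset\cD\subset\B(\cH)$ be any C$^*$-algebra, and put $z=z(Q,\cD)$. Let $(x_\lambda)$ be a net in $M$ of the form
\[x_\lambda=\sum_{k=1}^r\big(c_{k,\lambda}S_{k,\lambda}+T_{k,\lambda}c_{k,\lambda}^*\big),\]
where the $(c_{k,\lambda})_\lambda$ are negligible nets in $\cD$ and the $(S_{k,\lambda})_\lambda$, $(T_{k,\lambda})_\lambda$ are bounded nets in $\B(\cH)$. Then
\[\lim_\lambda\ \sup_{y\in\Ball(Q)}|\langle x_\lambda\Omega,Jyz\Omega\rangle|=0.\]
\end{lem}

\begin{proof}
It suffices to take the supremum over $y\in Q$ with $0\leq y\leq1$. Let $\Theta:\cD\to(JQJ)'$ witness that $z$ is admissible, and put
\[\psi_y(T)=\langle JyJ\,\Theta(T)\Omega,\Omega\rangle\quad\text{for }T\in\cD.\]
Since $JyJ$ commutes with the range of $\Theta$, we have $0\leq\psi_y\leq\psi_1$. Moreover $\|\psi_1\|\leq1$, and $\psi_y(x)=\langle x\Omega,Jyz\Omega\rangle$ for $x\in M$.

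Put $b_\lambda=\sum_kc_{k,\lambda}c_{k,\lambda}^*$. Since $\psi_1$ extends to a positive functional on $\B(\cH)$, we have $\psi_1(b_\lambda)\to0$. Fix $\varepsilon>0$ and put $p_\lambda=b_\lambda(b_\lambda+\varepsilon)^{-1}\in\cD$. Then $p_\lambda^2\leq\varepsilon^{-1}b_\lambda$ and
\[\|(1-p_\lambda)c_{k,\lambda}\|^2\leq\|(1-p_\lambda)b_\lambda(1-p_\lambda)\|\leq\varepsilon.\]
So $\|(1-p_\lambda)x_\lambda(1-p_\lambda)\|\leq C\varepsilon^{1/2}$, with $C$ independent of $\lambda$ and $\varepsilon$. Write
\[x_\lambda=p_\lambda x_\lambda+(1-p_\lambda)x_\lambda p_\lambda+(1-p_\lambda)x_\lambda(1-p_\lambda).\]
The Cauchy--Schwarz inequality and $\psi_y\leq\psi_1$ give
\[|\psi_y(x_\lambda)|\leq2\|x_\lambda\|\,\varepsilon^{-1/2}\psi_1(b_\lambda)^{1/2}+C\varepsilon^{1/2}.\]
The right hand side does not depend on $y$. We conclude by taking the limit in $\lambda$ and then letting $\varepsilon\to0$.
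\end{proof}

Let now $M$ be a free product. Let $\cA$ be the $\ast$-algebra generated by the $M_i$, and put
\[\cD_j=\cS(\cA)\cap\langle M,M_j\rangle\quad\text{for }j\in I.\]
These C$^*$-algebras allow us to treat relative amenability and central sequences simultaneously. The next theorem involves no group action. Note that $z(Q,\cD_j)=1$ when $Q$ is amenable.

\begin{thm}\label{thm-AOP}
Let $Q\subset M$ be any von Neumann subalgebra, let $j\in I$ and put $z=z(Q,\cD_j)$. Let $i_1\neq\cdots\neq i_n$, and for each $k$ let $(x_{k,\lambda})_\lambda$ be a bounded net in $M_{i_k}^\circ$. If at least two of these $n$ nets tend to $0$ $\sigma$-weakly, then
\[\lim_\lambda\ \sup_{y\in\Ball(Q)}|\langle x_{1,\lambda}\cdots x_{n,\lambda}\Omega,Jyz\Omega\rangle|=0.\]
\end{thm}

\begin{proof}
For $i\neq j$, let $F_i$ be the projection onto the closed span of the words beginning in $H_i^\circ$. Put $F_j=1-\sum_{i\neq j}F_i$. This is the projection onto the closed span of $\Omega$ and of the words beginning in $H_j^\circ$. By \eqref{eq-action}, all the $F_i$ commute with $JM_jJ$. Replacing $j$ with another index $j'$ changes each $F_i$ by an operator of rank at most one, so $F_i$ commutes with $JM_{j'}J$ modulo compact operators. Hence $F_i\in\cD_j$ for all $i\in I$.

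Choose $1\leq r<n$ such that each of the products
\[a_\lambda=x_{1,\lambda}\cdots x_{r,\lambda}\quad\text{and}\quad b_\lambda=x_{n,\lambda}^*\cdots x_{r+1,\lambda}^*\]
contains a $\sigma$-weakly null letter. Then $(a_\lambda\Omega)$ is bounded and weakly null in $\cK=H_{i_1}^\circ\otimes\cdots\otimes H_{i_r}^\circ$. For $\zeta\in\cK$, define $L(\zeta)\in\B(\cH)$ by $L(\zeta)\xi=\zeta\otimes(1-F_{i_r})\xi$. The map $L$ sends orthonormal families to partial isometries with pairwise orthogonal ranges. By Lemma \ref{lem-row}, the net
\[c_\lambda=L(a_\lambda\Omega)=a_\lambda(1-F_{i_r})\in\cD_j\]
is negligible. In the same way, $d_\lambda=b_\lambda(1-F_{i_{r+1}})\in\cD_j$ is negligible. Since $F_{i_r}F_{i_{r+1}}=0$, we have
\[x_{1,\lambda}\cdots x_{n,\lambda}=a_\lambda b_\lambda^*=c_\lambda b_\lambda^*+a_\lambda F_{i_r}d_\lambda^*,\]
and Lemma \ref{lem-vanish} applies.
\end{proof}

%%%%%%%%%%
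\section{Proof of the main theorem}

We keep the setting of the main theorem. We first describe the invariant subalgebras that only involve words of degree at most one. Amenability plays no role here.

\begin{thm}\label{thm-degree}
Let $Q\subset M$ be a globally invariant von Neumann subalgebra such that $Q\Omega\subset\cH^{(0)}\oplus\cH^{(1)}$. Then there are $G$-fixed projections $z_i\in Q'\cap N$ that satisfy $\sum_iz_i=s(Q)$ and property {\rm (ii)} of the main theorem. If $G$ is abelian, the $v_{i,k}$ can be chosen to be eigenoperators.
\end{thm}

\begin{proof}
Write $s=s(Q)$. For $i\in I$, we use the following closed subspaces of $\cH$.
\begin{itemize}
\item $\cX_i$ is spanned by $\Omega$ and the words of degree $0$ that do not end in $H_i^\circ$.
\item $\cY_i$ is spanned by the words of degree $1$ that do not end in $H_i^\circ$.
\item $\cE_i=\cX_i\otimes H_i^{\wm}$ is spanned by the words of degree $1$ that end in $H_i^{\wm}$.
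\item $\cL_i=J\cE_i$ is spanned by the words of degree $1$ that begin in $H_i^{\wm}$.
\end{itemize}
By \eqref{eq-action}, $\cL_i$ is the closed span of $H_i^{\wm}N$ and is an $N_i$-$N$-subbimodule. Hence $\cE_i$ is an $N$-$N_i$-subbimodule. Looking at the last letter of a word, we get
\begin{equation}\label{eq-last}
\cH^{(0)}=\cX_i\otimes\rL^2(N_i),\qquad\cH^{(1)}\ominus\cE_i=\cY_i\otimes\rL^2(N_i).
\end{equation}
Cutting a word just before its last weakly mixing letter, we get
\begin{equation}\label{eq-cut}
\cH^{(1)}=\bigoplus_{i\in I}\cX_i\otimes\cL_i,\qquad\cH^{(2)}=\bigoplus_{i\in I}\cY_i\otimes\cL_i.
\end{equation}
By assumption, $Q^{\wm}\Omega\subset\cH^{(1)}$. Multiplying on the right by $N$ gives $Q^{\wm}\cH^{(0)}\subset\cH^{(1)}$. The partial isometries will come from the spaces
\[\cV_i=\{\xi\in s\cH^{(0)}:Q^{\wm}\xi\subset\cE_i\}.\]
Each $\cV_i$ is a closed $\kappa$-invariant $Q^{\ap}$-$N_i$-subbimodule of $\rL^2(N)$.

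\begin{claim}\label{claim1}
For all $\xi\in\cV_i$, $\eta\in\cV_j$ and $b\in N$, we have
\begin{equation}\label{eq-inner}
\langle\xi b,\eta\rangle=\delta_{i,j}\,\langle\xi\,\rE_{N_i}(b),\eta\rangle.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
We first check \eqref{eq-inner} for $\xi\in\cE_i$ and $\eta\in\cE_j$. By linearity and normality, we may assume that either $b\in N_i$ or $b=b_0w$, where $b_0\in N_i$ and $w$ is a nonempty alternating product of centered elements of the $N_k$ whose first factor is not in $N_i$. In the first case, $\xi b\in\cE_i$, and $\cE_i\perp\cE_j$ for $i\neq j$. In the second case, $\rE_{N_i}(b)=0$, and $\xi b=\xi b_0\otimes\Omega w$ lies in the closed span of words whose last letter is not weakly mixing. So both sides of \eqref{eq-inner} vanish.

Now let $\xi\in\cV_i$, $\eta\in\cV_j$ and $x,y\in Q^{\wm}$. Applying the previous paragraph to $x\xi$ and $y\eta$ gives
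\[\langle c\,\xi b,\eta\rangle=\delta_{i,j}\,\langle c\,\xi\,\rE_{N_i}(b),\eta\rangle\quad\text{for }c=\rE_N(y^*x).\]
By linearity and normality, this also holds for $c=s$, and $s\xi=\xi$.
\end{proof}

\begin{claim}\label{claim2}
There are partial isometries $v_{i,k}\in N$ such that $\cV_i=\bigoplus_kv_{i,k}\rL^2(N_i)$ for every $i$, and such that the projections $v_{i,k}v_{i,k}^*$ are pairwise orthogonal as $(i,k)$ varies. If $G$ is abelian, they can be chosen to be eigenoperators.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
Let $\xi\in\cV_i$, with polar decomposition $\xi=v|\xi|$ in $\rL^2(N)$. For $b\in N$, we have $\langle b|\xi|,|\xi|\rangle=\langle|\xi|b,|\xi|\rangle=\langle\xi b,\xi\rangle$. By Claim \ref{claim1}, this positive functional on $N$ is invariant under $\rE_{N_i}$. So its representing vector $|\xi|$ lies in $\rL^2(N_i)_+$, and its support $v^*v$ is the support of its restriction to $N_i$. It follows that $\overline{\xi N_i}=v\rL^2(N_i)$ and $\overline{\xi N}=v\rL^2(N)$.

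By Zorn's lemma, $\cV_i$ is an orthogonal sum of cyclic right $N_i$-modules $\overline{\xi_{i,k}N_i}$. Write $\xi_{i,k}=v_{i,k}|\xi_{i,k}|$. By Claim \ref{claim1}, the spaces $\overline{\xi_{i,k}N}=v_{i,k}\rL^2(N)$ are pairwise orthogonal as $(i,k)$ varies. This proves the first assertion.

Assume that $G$ is abelian. Every nonzero closed $\kappa$-invariant subspace of $\rL^2(N)$ then contains an eigenvector $\xi$ of $\kappa$, and $\overline{\xi N_i}$ is $\kappa$-invariant. So we may choose all the $\xi_{i,k}$ to be eigenvectors. By uniqueness of the polar decomposition, the $v_{i,k}$ are then eigenoperators.
\end{proof}

Put $z_i=\sum_kv_{i,k}v_{i,k}^*\in N$. The space $z_i\rL^2(N)$ is the closed span of $\cV_iN$. So the $z_i$ are pairwise orthogonal $G$-fixed subprojections of $s$. The next claim exploits the fact that a product of two elements of $Q^{\wm}$ has no component of degree two.

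\begin{claim}\label{claim3}
We have $\sum_iz_i=s$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim3}]
Put $f=s-\sum_iz_i\in N$ and fix $i\in I$. Let $\cK,\cK'\in\{\cX_i,\cY_i\}$. The bounded right $N_i$-linear operators $S:\cK\otimes\rL^2(N_i)\to\cK'\otimes\rL^2(N_i)$ are the elements of $\B(\cK,\cK')\ovt N_i$. Letting $N_i$ act on the left on $\cL_i$ instead of $\rL^2(N_i)$, we obtain operators $\widetilde S:\cK\otimes\cL_i\to\cK'\otimes\cL_i$. The assignment $S\mapsto\widetilde S$ is normal and preserves products and adjoints.

Let $m=m_0b$ with $m_0\in M_i\ominus N_i$ and $b\in N$. Right multiplication by $m$ is a left $N_i$-linear map from $\rL^2(N_i)$ to $\cL_i$. On $\cK\otimes\rL^2(N_i)$, it is given by $\theta\otimes\eta\mapsto\theta\otimes\eta m$. This follows from \eqref{eq-action}, since the right action of $N$ never removes a weakly mixing letter. Consequently,
\begin{equation}\label{eq-tilde}
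\widetilde S(\xi m)=(S\xi)m\quad\text{for all }\xi\in\cK\otimes\rL^2(N_i).
\end{equation}
The vectors $\xi m$, with $\xi\in\cH^{(0)}$ and $m$ as above, are total in $\cX_i\otimes\cL_i$. So if we regard $a\in N$ as an operator on $\cH^{(0)}$, then \eqref{eq-tilde} shows that $\widetilde a$ is the restriction to $\cX_i\otimes\cL_i$ of the left action of $a$ on $\cH$.

For $x\in Q^{\wm}$ and $\xi\in\cH^{(0)}$, let $S_{x,i}\xi$ be the component of $x\xi$ in $\cH^{(1)}\ominus\cE_i$. By \eqref{eq-last}, $S_{x,i}$ is a right $N_i$-linear operator from $\cX_i\otimes\rL^2(N_i)$ to $\cY_i\otimes\rL^2(N_i)$. We have $(S_{x,i}\xi)m\in\cY_i\otimes\cL_i\subset\cH^{(2)}$, whereas
\[\cE_i\,m\subset\big(\cX_i\otimes\rL^2(M_i)\big)\,b\subset\cH^{(0)}\oplus\cH^{(1)}.\]
Denoting by $P_2$ the projection onto $\cH^{(2)}$, we get $P_2(x\xi m)=(S_{x,i}\xi)m$. By \eqref{eq-tilde}, this means that
\[P_2\,x\,\zeta=\widetilde S_{x,i}\,\zeta\quad\text{for all }\zeta\in\cX_i\otimes\cL_i.\]
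Since $Q^{\wm}s^\perp=0$, the common kernel of the operators $S_{x,i}$, $x\in Q^{\wm}$, is $\cV_i\oplus s^\perp\cH^{(0)}$. This space is annihilated by $f$. So on $\cH^{(0)}$, the projection $f$ is dominated by the supremum of the right supports of the $S_{x,i}$. By normality of $S\mapsto\widetilde S$, it follows that $f$ annihilates the common kernel of the $\widetilde S_{x,i}$ in $\cX_i\otimes\cL_i$.

Now let $y\in Q^{\wm}$, and write $y\Omega=\sum_i\zeta_i$ with $\zeta_i\in\cX_i\otimes\cL_i$. For every $x\in Q^{\wm}$, we have $xy\in Q$, and hence
\[0=P_2\,xy\Omega=\sum_i\widetilde S_{x,i}\,\zeta_i.\]
By \eqref{eq-cut}, the terms of this sum are pairwise orthogonal, so they all vanish. Hence $f\zeta_i=0$ for all $i$, and $fy=0$. Thus $Q^{\wm}f=0$, and Lemma \ref{lem-s} gives $f=sf=0$.
\end{proof}

It remains to show that for $x\in Q$, the element $y=v_{i,k}^*xv_{j,l}$ belongs to $M_i$ if $i=j$ and is zero if $i\neq j$. By Claim \ref{claim3} and since $s\in\cZ(Q)$, this will also show that each $z_i$ commutes with $Q$.

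If $x\in Q^{\ap}$, then $xv_{j,l}\Omega\in\cV_j$. By Claim \ref{claim2}, $y\Omega$ is zero if $i\neq j$. If $i=j$, it lies in $v_{i,k}^*v_{i,k}\rL^2(N_i)\subset\rL^2(N_i)$.

If $x\in Q^{\wm}$, the definition of $\cV_j$ and $\cV_i$ gives $y\Omega\in\cE_j$ and $y^*\Omega\in\cE_i$. Since $\cE_j$ is invariant under the $\Delta^{{\rm i}t}$, we also have $y^*\Omega=J\Delta^{1/2}y\Omega\in\cL_j$. Now $\cE_i\cap\cL_j$ is zero if $i\neq j$, and is equal to $H_i^{\wm}\subset\rL^2(M_i)$ if $i=j$. This completes the proof of Theorem \ref{thm-degree}.
\end{proof}

\begin{proof}[Proof of the main theorem]
{\bf Existence.} For $j\in I$, put $f_j=z(Q,\cD_j)$, and put $z=\bigvee_jf_j$. By Lemma \ref{lem-z}, these projections lie in $\cZ(Q'\cap M)$ and are fixed by $G$. In particular, they belong to $N$.

Let $x=x_1\cdots x_n$ be an alternating product in which each factor lies in some $N_i\cap M_i^\circ$ or in some $M_i\ominus N_i$, with at least two factors of the second kind. Let $(g_\lambda)$ be as in Lemma \ref{lem-net}. Then $\alpha_{g_\lambda}(x_k)\to0$ $\sigma$-weakly for at least two indices $k$. For every $y\in Q$, Theorem \ref{thm-AOP} gives
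\[\langle x\Omega,Jyf_j\Omega\rangle=\langle\alpha_{g_\lambda}(x_1)\cdots\alpha_{g_\lambda}(x_n)\Omega,\,J\alpha_{g_\lambda}(y)f_j\Omega\rangle\longrightarrow0.\]
The vectors $x\Omega$ are total in $\bigoplus_{d\geq2}\cH^{(d)}$, which is $J$-invariant. So $Qf_j\Omega\subset\cH^{(0)}\oplus\cH^{(1)}$. Write $z=\sum_jf_j'$ with projections $f_j'\leq f_j$ in $\cZ(Q'\cap M)\cap N$. Since $yz\Omega=\sum_jf_j'yf_j\Omega$, we get $Qz\Omega\subset\cH^{(0)}\oplus\cH^{(1)}$.

Theorem \ref{thm-degree} therefore applies to $\widetilde Q=Qz\oplus\C z^\perp$. We have $\widetilde Q^{\wm}=Q^{\wm}z$, so $s(\widetilde Q)=s(Q)z$ by Lemma \ref{lem-s}. We obtain $G$-fixed projections $z_i\in Q'\cap N$ with sum $s(Q)z$ that satisfy (ii), with eigenoperators $v_{i,k}$ if $G$ is abelian. Put
\[z_{\ap}=1-s(Q)\quad\text{and}\quad z_\infty=s(Q)z^\perp.\]
Property (i) is Lemma \ref{lem-s}. Property (iii) holds because $z(Q,\langle M,M_j\rangle)\leq f_j\leq z$ for all $j$.

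{\bf The relative commutant.} We also have $z(Q,\cS(\cA))\leq z$. By Lemma \ref{lem-omega}, the algebra $R=(Q'\cap M)z_\infty$ is equal to $(Q'\cap M^\omega)z_\infty$, and it is atomic if $Q$ is with expectation. In that case, let $h$ be the density of $\varphi|_R$ with respect to the trace that takes the value $1$ on the minimal projections of $R$. The projections $e_n=\mathbf 1_{[1/n,\infty)}(h)$ are fixed by $G$ and increase to $z_\infty$. The algebras $e_nRe_n$ are finite dimensional and globally invariant, so they lie in $N$. Hence $R\subset N$.

{\bf Uniqueness.} Consider any partition of unity satisfying (i), (ii) and (iii). Property (i) determines $z_{\ap}$. Put $w=\bigvee_jz(Q,\langle M,M_j\rangle)$. By (ii) and \eqref{eq-conj}, we have $z_i\leq w$ for all $i$. By (iii), we have $z_\infty w=0$. So $z_\infty=z_{\ap}^\perp w^\perp$ is determined as well.

Let $x\in Q^{\wm}$. Then $v_{i,k}^*xv_{i,l}\in M_i\ominus N_i$. Since $(M_i\ominus N_i)\cH^{(0)}\subset\cL_i$, it follows that
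\begin{equation}\label{eq-component}
xz_i\Omega=\sum_k\sum_lv_{i,k}\,(v_{i,k}^*xv_{i,l})\,v_{i,l}^*\Omega\in\cX_i\otimes\cL_i.
\end{equation}
So $xz_i\Omega$ is the $i$-th component of $xz_\infty^\perp\Omega$ in the decomposition \eqref{eq-cut}. Two solutions $(z_i)$ and $(z_i')$ therefore satisfy $Q^{\wm}(z_i-z_i')=0$. Lemma \ref{lem-s} gives $z_i-z_i'=s(Q)(z_i-z_i')=0$.
\end{proof}

\begin{rem}
In view of Theorem \ref{thm-AW}, one might expect that amenability relative to $N$ also forces $z_\infty=0$. This is false. Let $M_1=\rL(\Z^2)$, with canonical generators $a,u$, and let $M_2=\rL(\Z)$, with generator $b$. Let $\Z$ act by the automorphism that fixes $a$ and $b$ and sends $u$ to $ua$. Then $N=\{a,b\}''$ and $N'\cap M=\C1$. The irreducible subfactor $Q=uNu^*$ is globally invariant, and it is amenable relative to $N$ by \eqref{eq-conj}. It contains $ubu^*$, which has degree two. By \eqref{eq-component}, we must have $z_\infty=1$.
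\end{rem}

%%%%%%%%%%
\section{Amenable subalgebras in $q$-Araki--Woods factors}

We first recall the construction of \cite{Sh96,Hi03}. Let $H$ be the complexification of $H_\R$, and write $U_t=A^{{\rm i}t}$. Put $K_\R=(\frac{2}{1+A^{-1}})^{1/2}H_\R$ and $K=K_\R+{\rm i}K_\R$. The space $K$ is dense in $H$, and we denote by $\xi\mapsto\overline\xi$ its conjugate-linear involution fixing $K_\R$. Let $\cH=\cF_q(H)$ be the $q$-Fock space. On each $H^{\otimes n}$, its norm is equivalent to the usual one. A contraction $T$ on $H$ induces a contraction $\cF(T)=\bigoplus_nT^{\otimes n}$ on $\cH$. The left and right creation operators $\ell(\xi)$ and $r(\eta)$ commute, and they satisfy
\begin{equation}\label{eq-q}
\ell(\eta)^*\ell(\xi)-q\,\ell(\xi)\ell(\eta)^*=\langle\xi,\eta\rangle1,\qquad[r(\eta)^*,\ell(\xi)]\big|_{H^{\otimes n}}=q^n\langle\xi,\eta\rangle1.
\end{equation}
By \cite{BS94}, the concatenation map $H\otimes\cH\to\cH$ has norm at most $(1-|q|)^{-1/2}$. So the map $\ell$ satisfies the hypothesis of Lemma \ref{lem-row} with $C=(1-|q|)^{-1}$.

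The algebra $M=\Gamma_q(H_\R,U)''$ is the $\sigma$-weak closure of the unital $\ast$-algebra $\cA$ generated by the operators $W(\xi)=\ell(\xi)+\ell(\overline\xi)^*$, $\xi\in K$. The vacuum vector $\Omega$ is cyclic and separating, and it defines the state $\varphi$. The operator $J$ reverses tensors and applies the canonical conjugation of $H$ to each letter. For $\xi_1,\dots,\xi_n\in K$, the element of $M$ that sends $\Omega$ to $\xi_1\otimes\cdots\otimes\xi_n$ is given by the Wick formula \cite{BKS96}, \cite[Proposition 2.12]{ABW17}:
\begin{equation}\label{eq-wick}
W(\xi_1\otimes\cdots\otimes\xi_n)=\sum_{F\subset\{1,\dots,n\}}q^{\iota(F)}\prod_{k\in F}\ell(\xi_k)\prod_{k\notin F}\ell(\overline{\xi_k})^*.
\end{equation}
Here both products are taken in increasing order, and $\iota(F)$ is the number of pairs $k<l$ with $k\notin F$ and $l\in F$.

Let $\pi:G\curvearrowright H_\R$ be any orthogonal representation of any group that commutes with $U$. The {\em Bogoljubov action} $\alpha:G\curvearrowright(M,\varphi)$ is implemented by $\kappa_g=\cF(\pi_g)$. Up to the sign of $t$, the modular group is the case $\pi=U$. Let $H=H^{\ap}\oplus H^{\wm}$ be the decomposition of $\pi$ into its almost periodic and weakly mixing parts.

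If $\pi_{g_\lambda}\to T$ weakly, then $\kappa_{g_\lambda}\to\cF(T)$ weakly. Moreover, $T$ commutes with $U$ and preserves $H_\R$, $H^{\ap}$ and $H^{\wm}$, so it also preserves $K_\R$. Apply this to the net of Lemma \ref{lem-net}, for which $T$ is the projection onto $H^{\ap}$. We find that $K=K^{\ap}\oplus K^{\wm}$, where $K^{\ap}=K\cap H^{\ap}$ and $K^{\wm}=K\cap H^{\wm}$ are stable under the involution. We also find that the almost periodic part of $\alpha$ is $N=W(K^{\ap})''$.

Let $\cD$ be the C$^*$-algebra generated by $M$ and $\ell(H^{\wm})$. It is invariant under the $\Ad(\kappa_g)$. For $\eta\in K$, the operator $JW(\eta)J$ is the sum of a right creation operator and a right annihilation operator, whose symbols lie in $H^{\ap}$ if $\eta\in K^{\ap}$. So \eqref{eq-q} gives
\begin{equation}\label{eq-D}
\cD\subset\langle M,N\rangle\ \text{ for all }q,\qquad\cD\subset\cS(\cA)\ \text{ for }q=0.
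\end{equation}

In the following counterpart of Theorem \ref{thm-AOP}, a single weakly null letter is enough.

\begin{thm}\label{thm-compact}
Let $Q\subset M$ be any von Neumann subalgebra and put $z=z(Q,\cD)$. If $\pi_{g_\lambda}\to T$ weakly, then
\begin{equation}\label{eq-uniform}
\lim_\lambda\ \sup_{y\in\Ball(Qz)}|\langle(\kappa_{g_\lambda}-\cF(T))\xi,y\Omega\rangle|=0\quad\text{for all }\xi\in\cH.
\end{equation}
Consequently, $Qz\cap\{\alpha_g(x):g\in G\}$ is relatively compact for $\|\cdot\|_\varphi$, for every $x\in M$.
\end{thm}

\begin{proof}
We have $\Ball(Qz)=\Ball(Q)z$. Since $J$ commutes with $\kappa_{g_\lambda}$ and $\cF(T)$, we may replace $y\Omega$ with $Jy\Omega$ in \eqref{eq-uniform}. By linearity and density, we may assume that $\xi=\xi_1\otimes\cdots\otimes\xi_n$, with $n\geq1$ and all letters in $K^{\ap}\cup K^{\wm}$.

We call a net $(\zeta_\lambda)$ in $K^{\wm}$ {\em moving} if both $(\zeta_\lambda)$ and $(\overline{\zeta_\lambda})$ are bounded and weakly null. If $\xi_k\in K^{\ap}$, then its orbit is relatively compact, so $\pi_{g_\lambda}\xi_k\to T\xi_k$ in norm. If $\xi_k\in K^{\wm}$, then $(\pi_{g_\lambda}\xi_k-T\xi_k)$ is moving. So up to a term that tends to $0$ in norm, $(\kappa_{g_\lambda}-\cF(T))\xi$ is a finite sum of elementary tensors $\Xi_\lambda$ of the following form: each letter is either moving or a constant in $K^{\ap}\cup K^{\wm}$, and at least one letter is moving. It suffices to check that Lemma \ref{lem-vanish} applies to $x_\lambda=W(\Xi_\lambda)$.

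Each term of \eqref{eq-wick} has a moving letter among its creation operators or among its annihilation operators. So this term or its adjoint has the form
\begin{equation}\label{eq-prefix}
\ell(\eta_1)\cdots\ell(\eta_m)\,\ell(\zeta_\lambda)\,S_\lambda,
\end{equation}
where $m\geq0$, the $\eta_k\in K^{\ap}\cup K^{\wm}$ are constant, $(\zeta_\lambda)$ is moving and $(S_\lambda)$ is bounded.

We show by induction on $m$ that \eqref{eq-prefix} is a finite sum of nets $d\,\ell(\zeta_\lambda)S_\lambda'$, with $d\in\cD$ constant and $(S_\lambda')$ bounded. The case $m=0$ is trivial. If $\eta_1\in K^{\wm}$, then $\ell(\eta_1)\in\cD$ and the inductive step is immediate. If $\eta_1\in K^{\ap}$, write $\ell(\eta_1)=W(\eta_1)-\ell(\overline{\eta_1})^*$. The first summand lies in $\cD$. Using \eqref{eq-q} and $\overline{\eta_1}\perp\zeta_\lambda$, we move the second summand to the right of $\ell(\zeta_\lambda)$. This produces finitely many nets of the form \eqref{eq-prefix} with fewer than $m$ constant letters, which completes the induction.

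By Lemma \ref{lem-row}, the nets $(d\,\ell(\zeta_\lambda))$ in $\cD$ are negligible. So Lemma \ref{lem-vanish} applies, and \eqref{eq-uniform} follows.

Finally, let $x\in M$ and let $(g_\lambda)$ be any net such that $\alpha_{g_\lambda}(x)\in Qz$. After passing to a subnet, we may assume that $\pi_{g_\lambda}\to T$ weakly. Taking $\xi=x\Omega$ in \eqref{eq-uniform}, we get
\[\|\xi\|^2-\|\cF(T)\xi\|^2=\lim_\lambda\langle(\kappa_{g_\lambda}-\cF(T))\xi,\kappa_{g_\lambda}\xi\rangle=0.\]
So the net $(\kappa_{g_\lambda}\xi)$, which converges weakly to $\cF(T)\xi$, converges in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-AW}]
(i) Take $\alpha=\sigma^\varphi$. By \eqref{eq-D}, we have $z(Q,\cD)=1$, and Theorem \ref{thm-compact} gives the first assertion. Assume that $\sigma_t^\varphi(Q)\subset Q$ with $t\neq0$, and let $x\in Q$. The set $\{\sigma_{nt}^\varphi(x):n\geq0\}$ is relatively compact. So is $\{\sigma^\varphi_{-nt}(x):n\geq0\}$, which is isometric to it. Hence $x$ is almost periodic for the group $t\Z$, that is, $x\in N$.

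(ii) Take $G=t\Z$. By Lemma \ref{lem-z}, the projection $z=z(Q,\cD)$ is fixed by $G$, so $Qz$ is globally invariant. Theorem \ref{thm-compact} gives $Qz\subset N$, that is, $z\leq z_{\ap}$. By \eqref{eq-D}, we get $z(Q,\langle M,N\rangle)\leq z_{\ap}$. The reverse inequality is \eqref{eq-conj} with the single partial isometry $z_{\ap}$. If $q=0$, then \eqref{eq-D} also gives $z(Q,\cS(\cA))\leq z_{\ap}$, and Lemma \ref{lem-omega} applies.

(iii) The subalgebra $Q$ is now with expectation, so $(Q'\cap M)z_{\ap}^\perp$ is atomic by Lemma \ref{lem-omega}. Its center contains $\cZ(Q)z_{\ap}^\perp$. Hence $Qz_{\ap}^\perp$ is a direct sum of factors. Let $P=Qp$ be one of them, where $p\in\cZ(Q)\subset M^\varphi$. By (ii), we have $P'\cap P^\omega=\C p$. Since the ultrapower of a $\sigma$-finite type ${\rm III_0}$ factor is never a factor \cite[Section 6]{AH12}, $P$ is not of type ${\rm III_0}$.

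Suppose that $P$ is semifinite or of type ${\rm III}_\mu$ with $0<\mu<1$. By \cite{Co72}, there are $t\neq0$ and a unitary $u\in P$ such that $\sigma_t^\varphi|_P=\Ad(u)$. Then $w=u+p^\perp$ belongs to $M^\varphi\subset N$, and $w\Omega=\Omega w$. Cutting tensors at their first letter in $H^{\wm}$ gives
\[\cH\ominus\rL^2(N)=\cF_0(H^{\ap})\otimes H^{\wm}\otimes\cF_0(H).\]
In this decomposition, the left action of $N$ is on the first leg and the right action of $N$ is on the last leg. So the unitary $\xi\mapsto w^*(\kappa_t\xi)w$ on this space has the form $V_1\otimes U_{\pm t}\otimes V_2$, with $V_1$ and $V_2$ unitary. The spectral measures of $U_{\pm t}$ on $H^{\wm}$ have no atoms, so this unitary has no eigenvectors. On the other hand, it fixes $x\Omega$ for every $x\in Q^{\wm}p$. Thus $Q^{\wm}p=0$, and Lemma \ref{lem-s} gives $p\leq z_{\ap}$, a contradiction. Therefore $P$ is of type ${\rm III_1}$.
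\end{proof}

\end{document}
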